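\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\co}{\overline{\operatorname{co}}^{\,*}}
\newcommand{\inj}{\hat{\otimes}_\ee}

\begin{document}

\title[The Szlenk index of convex hulls]{The Szlenk index of convex hulls via support functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Causey's theorem that the Szlenk index of the weak$^*$-closed convex hull of a weak$^*$-compact set $K$ is the least gamma number not less than the Szlenk index of $K$. It covers all real or complex Banach spaces and all ordinals. The proof is a transfinite induction on one inequality between support functions, and it uses no trees, repeated averages, Ramsey-type arguments, or measures. We also deduce the known formulas for $C(K)$ spaces and injective tensor products.
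\end{abstract}

\maketitle

\section{Introduction}

The Szlenk index first appeared in \cite{Szlenk}, where it served to show that no separable, reflexive Banach space contains copies of all the others. It has since been used in the classification of $C(K)$ spaces, in renorming theory, and in non-linear geometry; see \cite{Survey}. One often understands a small norming subset of a dual ball much better than the ball itself, and so needs to know how the index changes on passing to the closed convex hull. Causey \cite{Hulls} answered this question completely. The purpose of this note is to give an elementary proof of his theorem.

We begin with the definitions. Banach spaces are real or complex, and $w^*$ refers to the weak$^*$ topology. Let $K\subset X^*$ be $w^*$-compact and let $\ee>0$. The set $s_\ee(K)$ is what remains of $K$ after all of its relatively $w^*$-open subsets of norm diameter at most $\ee$ are removed. Put $s^0_\ee(K)=K$ and $s_\ee^{\alpha+1}(K)=s_\ee(s_\ee^\alpha(K))$, and take intersections at limit ordinals. Then $Sz_\ee(K)$ is the least $\alpha$ with $s^\alpha_\ee(K)=\varnothing$, or $\infty$ if there is none, and $Sz(K)=\sup_{\ee>0}Sz_\ee(K)$. Here $\infty$ exceeds every ordinal. Thus $\alpha<Sz(K)$ exactly when $s_\ee^\alpha(K)\neq\varnothing$ for some $\ee>0$. The indices of a space $X$ and of an operator $A:X\to Y$ are $Sz(X)=Sz(B_{X^*})$ and $Sz(A)=Sz(A^*B_{Y^*})$.

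An ordinal $\gamma$ is a \emph{gamma number} if $\alpha+\beta<\gamma$ for all $\alpha,\beta<\gamma$. These ordinals are $0$ and the powers $\omega^\xi$, and we count $\infty$ as a gamma number too. We write $\Gamma(\alpha)$ for the least gamma number which is at least $\alpha$, and $\co(K)$ for the $w^*$-closed convex hull of $K$. The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.1]{Hulls}}]\label{main}
For every Banach space $X$ and every $w^*$-compact set $K\subset X^*$,
\[
Sz(\co(K))=\Gamma(Sz(K)).
\]
\end{theorem}

The difficulty is in the upper estimate. The proof in \cite{Hulls}, which develops an argument of Schlumprecht \cite{Schlumprecht}, has three ingredients: the description of the index by weakly null trees from \cite{Alternate}, a hierarchy of repeated averages indexed by all ordinals, and a Ramsey-type dichotomy for those averages, obtained from several pruning lemmas. We need none of the three, and we know of no earlier proof of the general case which avoids them. We show directly that if $\omega^\xi$ derivations exhaust a set $K$ but not a set $L$, for suitably related values of $\ee$, then some vector takes a larger value on $L$ than anywhere on $K$. Such an $L$ cannot be the hull of $K$.

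The theorem has the following consequences, also due to Causey \cite{Hulls}. In the first, $i(T)$ is the Cantor--Bendixson index of $T$: the least $\alpha$ for which the $\alpha^{\rm th}$ derived set of $T$ is empty, or $\infty$ if there is none.

\begin{theorem}\label{ck}
If $T$ is a non-empty compact Hausdorff space, then $Sz(C(T))=\Gamma(i(T))$.
\end{theorem}

\begin{theorem}\label{tensor}
If $A:X\to X_1$ and $B:Y\to Y_1$ are non-zero operators, then the operator $A\otimes B:X\inj Y\to X_1\inj Y_1$ between the injective tensor products satisfies
\[
Sz(A\otimes B)=\max\{Sz(A),Sz(B)\}.
\]
\end{theorem}

Taking identity operators gives $Sz(X\inj Y)=\max\{Sz(X),Sz(Y)\}$ for non-zero $X$ and $Y$. Since $C(T,X)=C(T)\inj X$ isometrically \cite{Ryan}, the two theorems also determine $Sz(C(T,X))$.

Section \ref{applications} contains the basic properties of the derivation and the two applications. The proof of Theorem \ref{main} consists of Proposition \ref{facts}, the two lemmas of Section \ref{necessities}, and the induction in Section \ref{proof}.

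\section{Proofs of Theorems \ref{ck} and \ref{tensor}}\label{applications}

For a non-empty, $w^*$-compact set $K\subset X^*$, let
\[
h_K(x)=\max_{x^*\in K}\re x^*(x)\qquad(x\in X)
\]
be its support function. Such a set is norm bounded, so $\co(K)$ is $w^*$-compact, and it has the same support function as $K$. By the Hahn--Banach theorem, $\co(K)$ is the only $w^*$-compact convex set with this support function.

\begin{proposition}\label{facts}
Let $K,M\subset X^*$ be $w^*$-compact, let $\ee>0$, and let $\alpha,\beta$ be ordinals.
\begin{enumerate}[(i)]
\item The set $s^\alpha_\ee(K)$ is $w^*$-compact, $s_\ee^\beta(s_\ee^\alpha(K))=s_\ee^{\alpha+\beta}(K)$, and $Sz_\ee(K)$ is not a limit ordinal.
\item If $V$ is $w^*$-open and $K\cap V\subset M$, then $s_\ee^\alpha(K)\cap V\subset s_\ee^\alpha(M)$. In particular, $K\subset M$ implies $s_\ee^\alpha(K)\subset s_\ee^\alpha(M)$.
\item If $\phi:K\to Y^*$ is $w^*$-$w^*$-continuous and multiplies all distances by a constant $c>0$, then $\phi(s^\alpha_\ee(K))=s^\alpha_{c\ee}(\phi(K))$. In particular, $Sz(\phi(K))=Sz(K)$.
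\item If $K$ is convex, then $Sz(K)$ is a gamma number.
\end{enumerate}
\end{proposition}

These facts are standard. The argument for $(iv)$ is the usual one for dual balls \cite{Lancien}, whose idea is attributed in \cite{LPR} to Sersouri.

\begin{proof}
$(i)$ Each derivation removes a relatively open set, which gives compactness. The formula follows by induction on $\beta$, and the last assertion follows from the finite intersection property.

$(ii)$ We induct on $\alpha$, the zero and limit cases being immediate. Assume the inclusion for $\alpha$, and let $x^*\in s_\ee^{\alpha+1}(K)\cap V$. Then $x^*\in s^\alpha_\ee(M)$. For each $w^*$-neighborhood $W$ of $x^*$, the set $s_\ee^\alpha(M)\cap W$ contains $s_\ee^\alpha(K)\cap V\cap W$, whose diameter exceeds $\ee$. Hence $x^*\in s_\ee^{\alpha+1}(M)$.

$(iii)$ By compactness, $\phi$ is a $w^*$-homeomorphism onto its image, and it multiplies diameters by $c$.

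$(iv)$ It suffices to show that $\alpha<Sz(K)$ implies $\alpha+\alpha<Sz(K)$. Choose $\ee>0$ and $x^*\in s_\ee^\alpha(K)$. For each $y^*\in K$, the map $u^*\mapsto\frac12(u^*+y^*)$ sends $K$ into itself, so $\frac12(x^*+y^*)\in s^\alpha_{\ee/2}(K)$ by $(iii)$ and $(ii)$. That is, $\frac12(x^*+K)\subset s^\alpha_{\ee/2}(K)$. Using $(iii)$ once more, we obtain
\[
\varnothing\neq s^\alpha_{\ee/2}\bigl(\tfrac12(x^*+K)\bigr)\subset s_{\ee/2}^{\alpha+\alpha}(K).\qedhere
\]
\end{proof}

The rest of this section is not used in the proof of Theorem \ref{main}. The next lemma is proved by a familiar argument with the natural (Hessenberg) sum $\oplus$; compare the treatment of Minkowski sums in \cite{Dentability}. Recall that $\oplus$ is strictly increasing in each variable, and that $\alpha\oplus\beta<\omega^\xi$ whenever $\alpha,\beta<\omega^\xi$.

\begin{lemma}\label{product}
Let $K\subset X^*$ and $M\subset Y^*$ be $w^*$-compact sets, each with a non-zero member. Then $P=\{x^*\otimes y^*:x^*\in K,\ y^*\in M\}$ is $w^*$-compact in $(X\inj Y)^*$, and
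\[
\Gamma(Sz(P))=\Gamma(\max\{Sz(K),Sz(M)\}).
\]
\end{lemma}

\begin{proof}
We may scale $K$ and $M$ into the unit balls. Let $\phi(x^*,y^*)=x^*\otimes y^*$. Since $\|x^*\otimes y^*\|=\|x^*\|\|y^*\|$, the map $\phi$ is bounded on $K\times M$, and testing on elementary tensors shows that it is $w^*$-continuous there. Hence $P$ is compact. Fixing one variable at a non-zero value and using Proposition \ref{facts}$(ii)$ and $(iii)$ gives $Sz(P)\geqslant\max\{Sz(K),Sz(M)\}$.

Now suppose that $Sz(K),Sz(M)\leqslant\omega^\xi$, and fix $\ee>0$. For $x^*\in K$, let $\rho(x^*)<\omega^\xi$ be the largest $\alpha$ with $x^*\in s_\ee^\alpha(K)$. By the definition of $s_\ee$, all $u^*\in K$ in some $w^*$-neighborhood of $x^*$ satisfy
\begin{equation}\label{drop}
\rho(u^*)\leqslant\rho(x^*),\quad\text{with strict inequality if }\|u^*-x^*\|>\ee.
\end{equation}
Define $\sigma$ on $M$ in the same way. The sets
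\[
W_\gamma=\{(x^*,y^*)\in K\times M:\rho(x^*)\oplus\sigma(y^*)\geqslant\gamma\}
\]
are closed by \eqref{drop}, and $W_{\omega^\xi}=\varnothing$. To get $Sz(P)\leqslant\omega^\xi$, it is therefore enough to show by induction that $s_{4\ee}^\gamma(P)\subset\phi(W_\gamma)$.

The case $\gamma=0$ is trivial, and the limit case follows from the compactness of the fibers of $\phi$. Assume the inclusion for $\gamma$, and let $z^*\in s_{4\ee}^{\gamma+1}(P)$. There is a net $(x_i^*,y_i^*)$ in $W_\gamma$ such that $x_i^*\otimes y_i^*$ converges $w^*$ to $z^*$ and $\|x_i^*\otimes y_i^*-z^*\|>2\ee$ for all $i$. Passing to a subnet, we may assume that $(x_i^*,y_i^*)$ converges to some $(x^*,y^*)$, so that $z^*=x^*\otimes y^*$. For each $i$, one of $\|x_i^*-x^*\|$ and $\|y_i^*-y^*\|$ exceeds $\ee$. By \eqref{drop}, eventually $\gamma\leqslant\rho(x^*_i)\oplus\sigma(y_i^*)<\rho(x^*)\oplus\sigma(y^*)$. Thus $z^*\in\phi(W_{\gamma+1})$.
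\end{proof}

\begin{proof}[Proof of Theorem \ref{ck}]
The set $K\subset C(T)^*$ of Dirac measures is $w^*$-homeomorphic to $T$, and its distinct members are at distance $2$. For $\ee<2$, the derivation $s_\ee$ therefore removes exactly the isolated points of any closed subset of $K$, so $Sz(K)=i(T)$. Apply Lemma \ref{product} with $Y$ the scalar field and $M$ the set of unimodular scalars, which has index $1$. Then $h_P$ is the norm of $C(T)$, so $\co(P)=B_{C(T)^*}$. Theorem \ref{main} gives $Sz(C(T))=\Gamma(Sz(P))=\Gamma(i(T))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tensor}]
Apply Lemma \ref{product} to $K=A^*B_{X_1^*}$ and $M=B^*B_{Y_1^*}$. By the definition of the injective norm, $h_P(u)=\|(A\otimes B)u\|$ for all $u$, so $\co(P)=(A\otimes B)^*B_{(X_1\inj Y_1)^*}$. Theorem \ref{main} gives $Sz(A\otimes B)=\Gamma(\max\{Sz(A),Sz(B)\})$, and this maximum is already a gamma number by Proposition \ref{facts}$(iv)$.
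\end{proof}

\section{Geometric necessities}\label{necessities}

The argument closest to ours is Causey's short proof of Theorem \ref{ck} in \cite{Short}. It uses the Grasberg norm, which weights finitely many Cantor--Bendixson derived sets by powers of $2$. The set on which a function is large for this norm has small index, so an inductive hypothesis applies to it. Lemma \ref{weight} below is an additive analogue, for Szlenk derived sets, of the two lemmas on the Grasberg norm in \cite{Short}, and both proofs finish by averaging. There are two differences. First, \cite{Short} treats only $C(K)$ spaces. Second, it relies on the tree characterization from \cite{Alternate} to supply the vectors which are averaged. Our inductive statement concerns two unrelated sets, and so it supplies these vectors itself when applied to slices.

Induction on a quantitative statement about hulls was used by Lancien, Proch\'azka, and Raja \cite{LPR} for separable spaces and the ordinals $\omega^n$, $n\in\nn$, with constants that grow geometrically in $n$. Our inductive step loses nothing in the constants, which lets it pass limit ordinals. A different approach to hulls, through measures and an ordinal-valued notion of area, was developed for countable indices by Alspach \cite{Alspach}.

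For non-empty, $w^*$-compact sets $K,L\subset X^*$, put
\[
\Delta(L,K)=\sup_{x\in B_X}\bigl(h_L(x)-h_K(x)\bigr).
\]
The first lemma is a routine compactness argument, and it starts the induction.

\begin{lemma}\label{base}
Let $K,L\subset X^*$ be non-empty and $w^*$-compact, and let $\ee,\delta>0$. If $s_\ee(K)=\varnothing$ and $s_{4\delta}(L)\neq\varnothing$, then $\Delta(L,K)\geqslant\delta-\ee$.
\end{lemma}

\begin{proof}
By compactness, $K$ is a finite union of sets of diameter at most $\ee$. Hence $K\subset E+\ee B_{X^*}$ for some finite-dimensional subspace $E$ of $X^*$. Let $Y=\bigcap_{e^*\in E}\ker e^*$, so that $Y^\perp=E$. Since $h_K\leqslant\ee$ on $B_Y$, it suffices to show that $a:=\sup_{y\in B_Y}h_L(y)$ is at least $\delta$.

Suppose that $a<\delta$. Each $x^*\in L$ satisfies $\|x^*|_Y\|\leqslant a$, so $L\subset E+aB_{X^*}$ by the Hahn--Banach theorem. As $L$ is bounded, only a bounded part of $E$ is needed in this inclusion, and that part has a finite $(\delta-a)$-net. Thus $L$ is covered by finitely many closed balls of radius $\delta$. These balls are $w^*$-closed, so each $x^*\in L$ has a $w^*$-neighborhood $V$ which meets only those of them that contain $x^*$. Then $L\cap V\subset x^*+2\delta B_{X^*}$. It follows that $s_{4\delta}(L)=\varnothing$, a contradiction.
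\end{proof}

The second lemma concerns a set exhausted by $\alpha m=\alpha+\dots+\alpha$ derivations. After a bounded perturbation of its support function, the increments at any point are controlled by a subset exhausted by only $\alpha$ derivations.

\begin{lemma}\label{weight}
Let $K\subset B_{X^*}$ be non-empty and $w^*$-compact, and suppose that $s_\ee^{\alpha m}(K)=\varnothing$ for some $\ee>0$, some ordinal $\alpha$, and some $m\in\nn$. Then there is a function $p:X\to\rr$ with $h_K\leqslant p<h_K+3m$ and with the following property. For each $x\in X$, there is a non-empty, $w^*$-compact set $K_x\subset K$ such that
\begin{enumerate}[(i)]
\item $p(x+y)\leqslant p(x)+h_{K_x}(y)$ for all $y\in B_X$,
\item $s_\ee^\alpha(K_x)=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D_j=s_\ee^{\alpha j}(K)$, so that $D_0=K$, $D_{j+1}=s^\alpha_\ee(D_j)$, and $D_m=\varnothing$. For $x^*\in K$, let $r(x^*)\in\{0,\dots,m-1\}$ be the largest $j$ with $x^*\in D_j$. Define
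\[
f_x(x^*)=\re x^*(x)+3r(x^*),\qquad p(x)=\sup_{x^*\in K}f_x(x^*),
\]
\[
K_x=\{x^*\in K:f_x(x^*)\geqslant p(x)-2\}.
\]
Clearly $h_K\leqslant p<h_K+3m$ and $K_x\neq\varnothing$. The sets $D_j$ are $w^*$-closed, so $r$ and $f_x$ are $w^*$-upper semicontinuous. Hence $K_x$ is $w^*$-compact.

$(i)$ We have $f_{x+y}(x^*)=f_x(x^*)+\re x^*(y)$. For $x^*\in K_x$, this is at most $p(x)+h_{K_x}(y)$. For $x^*\in K\setminus K_x$, it is less than $p(x)-1$, and $-1\leqslant h_{K_x}(y)$.

$(ii)$ For $0\leqslant j<m$, consider the $w^*$-open set
\[
V_j=\{x^*\in X^*:\re x^*(x)+3j<p(x)+1\}.
\]
It contains $D_j$, by the definition of $p$. On the other hand, if $x^*\in K_x\cap V_j$, then
\[
3r(x^*)\geqslant p(x)-2-\re x^*(x)>3j-3,
\]
so $r(x^*)\geqslant j$. Thus $K_x\cap V_j\subset D_j$, and Proposition \ref{facts}$(ii)$ gives
\[
s_\ee^\alpha(K_x)\cap D_j\subset s_\ee^\alpha(K_x)\cap V_j\subset s_\ee^\alpha(D_j)=D_{j+1}.
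\]
Starting from $s_\ee^\alpha(K_x)\subset D_0$, we reach $s_\ee^\alpha(K_x)\subset D_m=\varnothing$ after $m$ steps.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We now extend Lemma \ref{base} from $1$ to all powers of $\omega$. Neither set is assumed to be convex or to contain the other.

\begin{theorem}\label{separation}
Let $K\subset B_{X^*}$ and $L\subset X^*$ be non-empty and $w^*$-compact, let $\ee,\delta>0$, and let $\xi$ be an ordinal. If $s_\ee^{\omega^\xi}(K)=\varnothing$ and $s_{4\delta}^{\omega^\xi}(L)\neq\varnothing$, then $\Delta(L,K)\geqslant\delta-\ee$.
\end{theorem}

\begin{proof}
We fix $\ee$ and $\delta$ and induct on $\xi$, for all pairs $K,L$ at once. The case $\xi=0$ is Lemma \ref{base}. Let $\xi>0$. Since $\omega^\xi$ is a limit ordinal, Proposition \ref{facts}$(i)$ gives $Sz_\ee(K)<\omega^\xi$. Whether $\xi$ is a successor or a limit, $\omega^\xi=\sup\{\omega^\zeta m:\zeta<\xi,\ m\in\nn\}$. So there are $\alpha=\omega^\zeta$ with $\zeta<\xi$ and $m\in\nn$ such that $s_\ee^{\alpha m}(K)=\varnothing$. Take $p$ and the sets $K_x$ from Lemma \ref{weight}, and fix a real number $t<\delta-\ee$.

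\smallskip
\noindent\emph{Claim.} For each integer $n\geqslant0$ and each $w^*$-compact $M\subset X^*$ with $s_{4\delta}^{\alpha n}(M)\neq\varnothing$, there is $x\in X$ such that
\[
\|x\|\leqslant n\qquad\text{and}\qquad h_M(x)>p(x)+nt-3m.
\]

For $n=0$, take $x=0$ and note that $p(0)<3m$. Assume the claim for $n$, and suppose that $s_{4\delta}^{\alpha(n+1)}(M)\neq\varnothing$. As $\alpha+\alpha n=\alpha(n+1)$, the claim for $n$ applies to the set $s^\alpha_{4\delta}(M)$. It gives $x\in X$ with $\|x\|\leqslant n$ and $x^*\in s_{4\delta}^\alpha(M)$ such that
\[
\re x^*(x)>c:=p(x)+nt-3m.
\]
Consider the $w^*$-compact slice $S=\{z^*\in M:\re z^*(x)\geqslant c\}$. Proposition \ref{facts}$(ii)$, with $V=\{z^*\in X^*:\re z^*(x)>c\}$, shows that $x^*\in s_{4\delta}^\alpha(S)$. Since $s_\ee^\alpha(K_x)=\varnothing$, the theorem for $\zeta$ yields $\Delta(S,K_x)\geqslant\delta-\ee>t$. Choose $y\in B_X$ with $h_S(y)>h_{K_x}(y)+t$. Then $\|x+y\|\leqslant n+1$, and
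\begin{align*}
h_M(x+y)&\geqslant c+h_S(y)\\
&>p(x)+h_{K_x}(y)+(n+1)t-3m\\
&\geqslant p(x+y)+(n+1)t-3m,
\end{align*}
where the last step is Lemma \ref{weight}$(i)$. This proves the claim.

\smallskip
For every $n\geqslant1$ we have $\alpha n<\omega^\xi$, so the claim applies to $M=L$. Since $p\geqslant h_K$, the resulting vector $x$ satisfies
\[
\Delta(L,K)\geqslant h_L(x/n)-h_K(x/n)>t-\frac{3m}{n}.
\]
Let $n\to\infty$, and then let $t$ increase to $\delta-\ee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $K=\varnothing$, both sides are $0$. Otherwise we may assume, by Proposition \ref{facts}$(iii)$, that $K\subset B_{X^*}$. Let $L=\co(K)$. By Proposition \ref{facts}$(ii)$ and $(iv)$, $Sz(L)$ is a gamma number not less than $Sz(K)$, so $Sz(L)\geqslant\Gamma(Sz(K))$. This settles the case $Sz(K)=\infty$.

In the remaining case, $\Gamma(Sz(K))=\omega^\xi$ for some ordinal $\xi$. Let $\ee>0$, so that $s_\ee^{\omega^\xi}(K)=\varnothing$. If $s_{8\ee}^{\omega^\xi}(L)$ were non-empty, Theorem \ref{separation} with $\delta=2\ee$ would give $\Delta(L,K)\geqslant\ee$. This is impossible, because $h_L=h_K$. As $\ee$ was arbitrary, $Sz(L)\leqslant\omega^\xi$.
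\end{proof}

\noindent\textbf{Remark.} Any $\delta>\ee$ would do in the last step, so the same proof gives
\[
Sz_\eta(\co(K))\leqslant\Gamma(Sz_\ee(K))\qquad\text{whenever }\eta>4\ee.
\]
An estimate of this kind with a universal constant, phrased in terms of measures of non-compactness, was obtained by Causey and Dilworth \cite[Proposition 4.1]{CD}.

\end{document}
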